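\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumptions}[thm]{Assumptions}
\newtheorem{setup}[thm]{Notation-Assumptions}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\locus}{locus}
\DeclareMathOperator{\RatCurves}{RatCurves}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Singular members of minimal families of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal rational curves, singular rational curves, bend-and-break}
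\subjclass[2020]{Primary 14J45, Secondary 14C05}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a dominating family of rational curves on a projective variety
$X$, such that the subfamily $H_x$ of curves through a general point $x$ is
proper. Kebekus \cite{Keb02a} deduced from a splitting criterion for singular
curves that the singular members of $H_x$ form a family of dimension at most
one, and that only finitely many of them are singular at $x$. We sharpen these
results in the setting in which they are mostly used: $X$ is a complex
projective manifold and $H$ is a component of the space of rational curves.

Our main result, theorem~\ref{thm:main}, is a new splitting criterion. The
criterion of \cite{Keb02a} requires a positive-dimensional family of singular
curves through a fixed point. We show that a single non-immersed curve through
the general point is enough: it forces every free curve of $H$ to contain a
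point $y$ for which $H_y$ is not proper. Thus, if $H_y$ is proper for all $y$
outside a set of codimension two, then all curves through a general point are
immersed.

The first application, theorem~\ref{thm:bounds}, lowers both of Kebekus'
bounds. Under the same hypothesis, only finitely many members of $H_x$ are
singular, and none is singular at $x$. By a separate argument we obtain this
conclusion without any additional properness if the curves have anticanonical
degree at most three, or if $\dim X\le 3$. In \cite{Keb02a} it was obtained in
the presence of a line bundle of degree two on the curves.

The second application concerns the conjecture of \cite[sect.~3.3]{Keb02a}
that $x$ and a general point of $\locus(H_x)$ lie on only one curve of the
family. In theorem~\ref{thm:unique} we prove this for every component $H$ as
above on every complex projective manifold, with no further hypothesis.
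Examples show that the conjecture and the improved bounds both fail if $X$ is
allowed to have isolated quotient singularities, or if $H$ is not a component.

One case remains open. We do not know if the properness hypothesis in
theorem~\ref{thm:bounds} can be dropped when both the dimension and the
anticanonical degree are at least four.

The closest earlier work is that of Kebekus and Kov\'acs \cite{KK04}. They
consider families for which $H_y$ is proper outside codimension two, and the
case where cuspidal curves dominate $X$ appears as an exception in their main
theorem. Theorem~\ref{thm:main} shows that this case does not occur. Smoothness
of all curves through a general point is known in special geometries, for
instance for contact lines \cite{Keb01}. In general, however, a curve through a
general point need not have the generic splitting type \cite{CD15}.

Our proofs rely on \cite{Keb02a} and on the birationality theorem of Hwang and
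Mok \cite{HM04}. We also borrow two ideas. The method of showing that a
multi-valued vector field is single-valued along minimal rational curves is
Hwang's \cite[sect.~2]{Hwa09}. The self-intersection estimate in
section~\ref{sec:unique} goes back to Miyaoka and to Cho, Miyaoka and
Shepherd-Barron \cite{CMS02}; see also \cite{Keb02b}.

We work over $\C$ and follow \cite{K96} for spaces of rational curves.

\section{Families of non-immersed curves}

We begin by fixing notation and recalling the results that will be used.

\begin{setup}\label{setup}
Throughout the paper, except in section~\ref{sec:examples}, $X$ is a complex
projective manifold of dimension $n$ and $H\subset\RatCurves^n(X)$ is an
irreducible component. Let $\pi:U\to H$ be the universal $\P_1$-bundle and
$\iota:U\to X$ the evaluation. For $y\in X$, set $H_y:=\pi(\iota^{-1}(y))$ and
$\locus(H_y):=\iota(\pi^{-1}(H_y))$. We assume that $\iota$ is dominant and
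that $H_x$ is proper for general $x\in X$. Fix an ample line bundle $L$ on $X$
and write
$$
k:=L.\ell,\qquad p:=-K_X.\ell-2\qquad\text{for }\ell\in H.
$$
\end{setup}

A curve $\ell\in H$ with normalization $f:\P_1\to X$ is \emph{immersed} if $df$
vanishes nowhere, \emph{free} if $f^*T_X$ is globally generated, and
\emph{standard} if
$$
f^*T_X\cong\O(2)\oplus\O(1)^{\oplus p}\oplus\O^{\oplus n-1-p}.
$$
A standard curve is immersed, and its normal bundle $N_f:=f^*T_X/T_{\P_1}$ is
$\O(1)^{\oplus p}\oplus\O^{\oplus n-1-p}$. The following facts can be found in
\cite[II.2, II.3, II.5.5 and IV.2.9]{K96}.
\begin{itemize}
\item The free curves form a smooth dense open set $H^\circ\subset H$ of
dimension $n+p-1$, whose points correspond to pairwise distinct curves. The
morphism $\iota$ is smooth on $U^\circ:=\pi^{-1}(H^\circ)$. Every curve of $H$
through a general point is free.
\item A general curve of $H$ is standard and avoids any given closed set of
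codimension at least two.
\item (Bend-and-break.) If $H_x$ is proper and $y\ne x$, then only finitely
many curves of $H$ contain both $x$ and $y$.
\end{itemize}

\begin{notation}
For general $x\in X$, the fiber $\mathcal K_x:=\iota^{-1}(x)$ is smooth and
projective, of pure dimension $p$. A point $u\in\mathcal K_x$ consists of a
curve $\ell_u$, with normalization $f_u:\P_1\to X$, and a point $o\in\P_1$ over
$x$. If $\ell_u$ is standard, let $T^+_u\subset T_X|_x$ be the fiber at $o$ of
the subbundle $\O(2)\oplus\O(1)^{\oplus p}$. Equivalently,
\begin{equation}\label{eq:Tplus}
T^+_u=\{v\in T_X|_x \mid \langle\xi(o),v\rangle=0
\text{ for all }\xi\in H^0(\P_1,f_u^*\Omega^1_X)\}.
\end{equation}
Let $\tau:U\dashrightarrow\P(T_X^*)$ be the tangent map, which sends a pointed
curve to its tangent direction at the marked point.
\end{notation}

\begin{thm}[{\cite[thms.~3.3 and 3.4]{Keb02a}, \cite[thm.~1]{HM04}}]
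\label{thm:known}
Let $x\in X$ be general.
\begin{enumerate}
\item Only finitely many curves of $H$ are singular at $x$, and these are
immersed.
\item The map $\tau$ restricts to a finite morphism
$\tau_x:\mathcal K_x\to\P(T_X^*|_x)$.
\item The map $\tau$ is birational onto its image.
\end{enumerate}
\end{thm}

We can now state the splitting criterion.

\begin{thm}\label{thm:main}
Assume that the non-immersed curves of $H$ dominate $X$. Then every free curve
of $H$ contains a point $y$ such that $H_y$ is not proper.

In particular, if $H_y$ is proper for all $y$ outside a closed set of
codimension at least two, then every curve of $H$ through a general point of
$X$ is immersed.
\end{thm}

The proof takes up the rest of this section. We show that a counterexample
would carry, on a variety \'etale over $X$, a vector field whose general orbit
closures are the non-immersed curves. Near the non-immersed point such an orbit
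has the form $t\mapsto(a_it^{w_i})_i$, where no $w_i$ is equal to one. Adding
terms of lower order deforms the curve with two points fixed, which
bend-and-break forbids.

\subsection{Two lemmas on the curves through a point}

Since $\mathcal K_x$ may be disconnected, we use a Stein factorization. Let
$\hat X$ be the normalization of $X$ in the algebraic closure of $\C(X)$ in
$\C(U)$. As $U$ is normal, $\iota$ factors via a morphism
$\hat\iota:U\to\hat X$. Set $M:=\hat\iota(U^\circ)$. For $\ell\in H$, we call
the restriction of $\hat\iota$ to $\pi^{-1}(\ell)\cong\P_1$ the \emph{lift} of
$\ell$.

\begin{lem}\label{lem:stein}
With this notation, the following holds.
\begin{enumerate}
\item The set $M$ is open in $\hat X$ and \'etale over $X$, and
$\hat\iota:U^\circ\to M$ is smooth.
\item If $u\in U$ and $H_{\iota(u)}$ is proper, then $\hat\iota$ is proper,
with connected fibers, over a neighborhood of $\hat\iota(u)$.
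\item For general $x$, the components of $\mathcal K_x$ are the fibers of
$\hat\iota$ over the preimages of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Through any $u\in U^\circ$ there is a local analytic section of $\iota$. It
induces a local section of the finite morphism $\hat X\to X$ through
$\hat\iota(u)$. Since $\hat X$ is normal, hence locally irreducible,
$\hat X\to X$ is a local isomorphism at this point. This gives (1).

Choose a normal projective compactification $\overline U$ of $U$ to which
$\hat\iota$ extends. The fibers of $\overline U\to\hat X$ are connected because
$\hat X$ is normal and $\C(\hat X)$ is algebraically closed in $\C(U)$. In the
situation of (2), the fiber of $\hat\iota$ through $u$ is proper. It is thus
open and closed in the fiber of $\overline U$, and the two agree. So
$\hat\iota(u)$ is not in the image of $\overline U\setminus U$, which is
closed. This shows (2), and (3) follows because $\mathcal K_x$ is smooth.
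\end{proof}

The next lemma is a variant of \cite[prop.~13]{HM04}. We include a direct
proof.

\begin{lem}\label{lem:nocone}
Assume that the non-immersed curves of $H$ dominate $X$. Let $x\in X$ be
general, let $K\subset\mathcal K_x$ be a component and let $v\in T_X|_x$ be any
non-zero vector. Then $v\notin T^+_u$ for general $u\in K$.
\end{lem}

\begin{proof}
The tangent space of $K$ at $u$ is
$H^0(f_u^*T_X(-o))/H^0(T_{\P_1}(-o))$, and $d\tau_x$ sends a section to its
derivative at $o$, modulo the tangent line of the curve. In particular, for
general $u$, the space $T^+_u$ is the tangent space, along the line
$\tau_x(u)$, of the affine cone $\mathcal C\subset T_X|_x$ over $\tau_x(K)$.

The condition $v\in T^+_u$ is closed on the open set where $\ell_u$ is
standard. If the lemma fails, then the constant vector field $v$ is therefore
tangent to $\mathcal C$, and $\mathcal C$ is invariant under translation by
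$v$. Let $A:=\tau_x^*\O(1)|_K$. By theorem~\ref{thm:known}, $A$ is ample and
$$
\mathcal C':=\Spec\bigoplus_{j\ge0}H^0(K,A^{\otimes j})
$$
is the normalization of $\mathcal C$. The complement of the vertex in
$\mathcal C'$ is a $\C^*$-bundle over $K$, hence smooth. The translation lifts
to an automorphism of $\mathcal C'$ which moves the vertex, so the vertex is
smooth as well. The coordinate ring of $\mathcal C'$ is then a polynomial ring
in homogeneous generators. These have degree one, because $\C^*$ acts freely
away from the vertex. Thus $(K,A)\cong(\P_p,\O(1))$, and $\tau_x|_K$ is an
embedding.

On the other hand, the lifts of the non-immersed curves dominate $\hat X$. By
lemma~\ref{lem:stein}.(3) there is a point $u\in K$ such that $df_u$ vanishes
at some $t\in\P_1$. Then $df_u$ extends to an injection of sheaves
$T_{\P_1}(t)\cong\O(3)\to f_u^*T_X$. Choose a section of $T_{\P_1}(t)$ which
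vanishes twice at $o$ and is not a section of $T_{\P_1}$. It gives a non-zero
vector in the kernel of $d\tau_x$, a contradiction.
\end{proof}

\subsection{Reduction to the orbits of a vector field}

For the remainder of this section we suppose that the first assertion of
theorem~\ref{thm:main} is false.

\begin{assumptions}\label{ass:wrong}
The non-immersed curves of $H$ dominate $X$, and there is a free curve
$\ell_0\in H$ such that $H_y$ is proper for all $y\in\ell_0$.
\end{assumptions}

Let $\hat X^+\subset\hat X$ be the largest open set over which $\hat\iota$ is
proper. By lemma~\ref{lem:stein}.(2) it contains the lift of $\ell_0$. Since
$\pi$ is proper, it also contains the lift of a general curve of $H$.

\begin{prop}\label{prop:field}
Under the assumptions~\ref{ass:wrong}, there exist a quasi-projective variety
$Y$ with an \'etale morphism $Y\to X$, a vector field $v$ on $Y$, a ball
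$T\subset\C^{n-1}$ and a holomorphic map
$$
F:T\times\P_1\to Y,\qquad (z,t)\mapsto f_z(t),
$$
with the following properties.
\begin{enumerate}
\item The map $F$ has rank $n$ on a dense open set.
\item We have $dF(t\partial_t)=v\circ F$.
\item For every $z\in T$, the differential of $f_z$ vanishes at $t=0$, and the
composition of $f_z$ with $Y\to X$ is the normalization of a free curve of $H$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a multi-valued vector field.}
Let $\Sigma\subset U$ be the closed set where the derivative of $\iota$ along
the $\pi$-fibers vanishes. It is finite over $H$. Cutting with general
hyperplanes if necessary, we find an irreducible closed subvariety of $\Sigma$
of dimension $n-1$ whose associated curves dominate $X$. Let $Z$ be its
normalization and let $\Lambda:=Z\times_HU$. This is a $\P_1$-bundle over $Z$
with a tautological section $\sigma_0$. Write $\iota_\Lambda:\Lambda\to X$ and
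$\mu:\Lambda\to\hat X$ for the induced morphisms. The morphism $\mu$ is
dominant and generically finite, and it is proper over $\hat X^+$.

As in the proof of \cite[thm.~2.4.(2)]{Keb02a}, the bundle $L$ defines a second
section. Locally on $Z$, choose a fiber coordinate $t$ with $\sigma_0=\{t=0\}$,
a section $s$ of $\iota_\Lambda^*L$ with divisor $k\cdot\{t=\infty\}$, and a
generator $\epsilon$ of $L$ near $\iota_\Lambda(\sigma_0)$. Set
$$
\beta:=\partial_t\log(\iota_\Lambda^*\epsilon/s)|_{t=0}.
$$
This regular function does not depend on $\epsilon$, because
$\partial_t\iota_\Lambda$ vanishes along $\sigma_0$. On each fiber, consider
the sections of $\iota_\Lambda^*L$ which have a $k$-fold zero away from
$\sigma_0$. Up to scalars, $(k+\beta t)^ks$ is the only one whose quotient by
$\iota_\Lambda^*\epsilon$ has vanishing derivative at $\sigma_0$. Its zeros
therefore glue to a section $\sigma_1\subset\Lambda$ which is disjoint from
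$\sigma_0$.

From now on, use fiber coordinates with $\sigma_0=\{t=0\}$ and
$\sigma_1=\{t=\infty\}$. Then $\theta:=t\partial_t$ is a global vertical vector
field on $\Lambda$, and we set
$$
\rho:=d\iota_\Lambda(\theta)\in H^0(\Lambda,\iota_\Lambda^*T_X).
$$

\emph{Step 2: $\rho$ takes distinct values at the points of a general fiber of
$\mu$.}
Let $\hat x\in\hat X$ be general, with image $x\in X$. Near $\hat x$, the
morphism $\mu$ is a finite \'etale cover, and each sheet defines a germ of a
vector field at $x$. Suppose that $\rho(\lambda)=\rho(\lambda')$ for two points
of $\mu^{-1}(\hat x)$. As $\hat x$ is general, the two germs agree. So do their
integral curves through $x$, and $\lambda$ and $\lambda'$ lie over the same
curve of $H^\circ$. The two vector fields $\theta$ on its normalization
coincide. The two marked points given by $\sigma_0$ then coincide too, since
$\sigma_0$ is the zero of $\theta$ with eigenvalue $+1$. Now $Z\to\Sigma$ is
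generically injective, and the curve is smooth at its general point $x$. Hence
$\lambda=\lambda'$.

\emph{Step 3: $\mu$ splits over suitable curves.}
We claim that every dense open set $H'\subset H^\circ$ contains a curve whose
lift $\hat f:\P_1\to\hat X$ passes through a general point and has the
following property: each component of $\P_1\times_{\hat X}\Lambda$ which
dominates $\P_1$ does so with degree one. The argument follows
\cite[sect.~2]{Hwa09}.

Let $\hat x$ be general and $K:=\hat\iota^{-1}(\hat x)$. By step~2, the
finitely many differences $\rho(\lambda)-\rho(\lambda')$, for
$\lambda\ne\lambda'$ in $\mu^{-1}(\hat x)$, are non-zero. Choose $u\in K$
general. Then $\ell_u$ is standard, belongs to $H'$, and its lift $\hat f$ has
image in $\hat X^+$. By lemma~\ref{lem:nocone}, the space $T^+_u$ contains none
of the differences.

Let $B$ be a component of $\P_1\times_{\hat X}\Lambda$ which dominates $\P_1$.
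It is a complete curve, because $\mu$ is proper over $\hat X^+$. For every
$\xi\in H^0(\P_1,f_u^*\Omega^1_X)$, the pairing $\langle\xi,\rho\rangle$ is a
regular function on $B$, hence constant. If $B$ had degree greater than one, it
would contain two points $\lambda\ne\lambda'$ over $o$. By~\eqref{eq:Tplus} we
would get $\rho(\lambda)-\rho(\lambda')\in T^+_u$. This proves the claim.

\emph{Step 4: construction of $Y$.}
Let $\varphi:X'\to\hat X$ be the normalization of $\hat X$ in $\C(\Lambda)$.
The morphism $\mu$ factors via a birational morphism $\Lambda\to X'$. Let
$\Delta\subset M$ be the branch locus of $\varphi$ over the smooth variety $M$.
By purity, it is a divisor or empty.

Suppose that the lift of a general curve of $H$ meets $\Delta$. Since
$\hat\iota:U^\circ\to M$ is smooth, the divisor $\hat\iota^*\Delta$ is reduced,
and preimages of sets of codimension two have codimension at least two. A
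general lift thus meets $\Delta$ transversally, at general points of components
of $\Delta$. Over such a point, some sheet of $\varphi$ has the form
$(y_1,\dots,y_n)\mapsto(y_1^m,y_2,\dots,y_n)$ with $m\ge2$. The pull-back of
$\varphi$ to the curve then has a ramified component, contrary to step~3. So a
general lift avoids $\Delta$.

Next, regard $\rho$ as a rational section of the pull-back of $T_X$ to the
normal variety $X'$. Its polar locus has pure codimension one. Let $\Delta'$ be
the intersection of its image with $M$. There are no poles over $\hat X^+$,
where $\Lambda\to X'$ is proper and birational. So a general lift avoids
$\Delta'$ as well.

The preimage of $\Delta\cup\Delta'$ in $U^\circ$ is therefore a divisor which
does not dominate $H^\circ$. Such a divisor is a union of $\pi$-fibers. It
follows that the lift of any free curve is either contained in
$\Delta\cup\Delta'$ or disjoint from it. The curves parameterized by $Z$
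dominate $X$, so a general one is free and its lift is disjoint from
$\Delta\cup\Delta'$. Set
$$
Y:=\varphi^{-1}\bigl(M\setminus(\Delta\cup\Delta')\bigr).
$$
This variety is \'etale over $X$, and $\rho$ descends to a regular vector field
$v$ on it. Take for $T$ a small ball around a general point of $Z$, and for $F$
the restriction of $\Lambda\to X'$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:main}}

It remains to deform the orbits. We will twice use Cartan's linearization
lemma: a continuous action of a compact group on a complex manifold by
biholomorphic maps is linear in suitable coordinates around a fixed point. For
an action of the circle $S^1\subset\C^*$, a function $h$ has \emph{weight} $w$
if $h(\zeta\cdot y)=\zeta^wh(y)$.

\begin{lem}\label{lem:deform}
Let $Y$, $v$ and $F$ be as in proposition~\ref{prop:field}. For all $(z,t_0)$
in a non-empty open subset of $T\times\C^*$, we have
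$$
\dim_{[f_z]}\Hom\bigl(\P_1,Y;\,0\mapsto f_z(0),\ t_0\mapsto f_z(t_0)\bigr)\ge2.
$$
\end{lem}

\begin{proof}
Fix $z_1\in T$. Let $\Phi_s$, for real $s$, be the flow of $v$ at time
$\sqrt{-1}\,s$. By property~(2),
$$
\Phi_s(F(z,t))=F(z,e^{\sqrt{-1}\,s}t).
$$
Since $f_{z_1}(\P_1)$ is compact, the flow is defined for $0\le s\le2\pi$ on a
connected neighborhood $W$ of this curve. The map $\Phi_{2\pi}$ is the identity
on $W\cap F(T\times\P_1)$, which has non-empty interior by~(1). It is thus the
identity on $W$. We obtain an action of $S^1$ on the open set
$\Omega:=\bigcup_s\Phi_s(W)$.

Choose coordinates $y_1,\dots,y_n$ of weights $w_1,\dots,w_n$, centered at the
fixed point $f_{z_1}(0)$. For $z$ near $z_1$ and $|t|<\varepsilon$,
equivariance gives
$$
y_i\circ F(z,t)=a_i(z)\,t^{w_i}.
$$
By (1), no $a_i$ vanishes identically, so all $w_i$ are non-negative. By (3),
no $w_i$ equals one. Let $r$ be the number of positive weights. If $r\le1$,
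then $f_z$ is constant or invariant under a non-trivial rotation, which (3)
excludes. Hence $r\ge2$ and
\begin{equation}\label{eq:weights}
\sum_iw_i\ \ge\ 2r\ \ge\ r+2.
\end{equation}

Now take $z$ near $z_1$, so that $f:=f_z$ has image in $\Omega$. Near $t=0$,
the $n$ global sections of $f^*T_Y$ obtained by differentiating $F$ along the
coordinate directions of $T$ and along $t\partial_t$ have the form
$\sum_ib_{mi}(z)\,t^{w_i}\partial/\partial y_i$, with $1\le m\le n$. By (1), the
matrix $(b_{mi}(z))$ is invertible for $z$ in a dense open set, and we choose
$z$ there. Each germ $t^{w_i}\partial/\partial y_i$ then extends to a global
section of $f^*T_Y$. Multiplying by $t^{j-w_i}$, which is regular away from $0$
if $j\le w_i$, we find that
\begin{equation}\label{eq:sections}
t^j\frac{\partial}{\partial y_i}\quad\text{extends to a global section of }
f^*T_Y\quad\text{for }0\le j\le w_i.
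\end{equation}
In particular, $f$ is free, and $\mathcal M:=\Hom(\P_1,Y;0\mapsto f(0))$ is
smooth at $[f]$. Its tangent space consists of the sections of $f^*T_Y$ which
vanish at $0$.

The circle acts on the open set of maps $g\in\mathcal M$ with image in
$\Omega$, by
$$
(\zeta\cdot g)(t):=\zeta\cdot g(\zeta^{-1}t),
$$
and $f$ is a fixed point. For $j\ge1$, let $c_{ij}(g)$ be the coefficient of
$t^j$ in the Taylor series of $y_i\circ g$ at $0$. This is a holomorphic
function of weight $w_i-j$. Choose coordinates on $\mathcal M$, centered at
$f$, in which the action is diagonal. Let $\mathcal M^+$ be the germ of the
submanifold where all coordinates of negative weight vanish.

By \eqref{eq:sections}, the differentials at $f$ of the functions $c_{ij}$ with
$1\le j\le w_i$ are linearly independent. Their weights are non-negative, so
$$
\dim\mathcal M^+\ge\sum_iw_i.
$$
On the other hand, a holomorphic function of negative weight vanishes on
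$\mathcal M^+$, since its restriction is a power series in variables of
non-negative weight. If $w_i=0$, this applies to all the $c_{ij}$. For these
$i$, and for $g\in\mathcal M^+$, the function $y_i\circ g$ is constant near
$0$, with value $y_i(f(0))$.

Let $0<|t_0|<\varepsilon$. If $g\in\mathcal M^+$ is close to $f$, it maps the
disk $|t|\le|t_0|$ into the coordinate chart. The condition $g(t_0)=f(t_0)$
thus amounts to only $r$ equations on $\mathcal M^+$. By~\eqref{eq:weights},
their solution set has dimension at least two at $f$.
\end{proof}

To finish the proof of theorem~\ref{thm:main}, choose $(z,t_0)$ as in the
lemma. By property~(1), we can arrange that the image $x\in X$ of $f_z(t_0)$ is
general and differs from the image $y$ of $f_z(0)$. A lift of a map
$\P_1\to X$ to $Y$ is determined by its value at $0$. Composing with $Y\to X$,
we therefore obtain a family, of dimension at least two, of morphisms
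$\P_1\to X$ which send $0$ to $y$ and $t_0$ to $x$. They are small deformations
of the normalization of a free curve of $H$, so they are normalizations of
curves of $H$. Each curve accounts for at most a one-dimensional set of these
morphisms. Hence infinitely many curves of $H$ contain $x$ and $y$,
contradicting bend-and-break.

The second assertion follows from the first, because a general curve of $H$ is
free and avoids a given closed set of codimension two. \qed

\section{Applications}

\subsection{Singular curves through a general point}

Let $H^{\Sing}_x\subset H_x$ be the closed subfamily of singular curves, and
let $H^{\Sing,x}_x$ be the subfamily of curves which are singular at $x$.

\begin{thm}\label{thm:bounds}
In the setup of~\ref{setup}, assume that one of the following holds.
\begin{enumerate}
\item There is a free curve $\ell\in H$ such that $H_y$ is proper for all
$y\in\ell$. This is the case if $H$ is proper, or if $H_y$ is proper for all
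$y$ outside a closed set of codimension at least two.
\item We have $-K_X.\ell\le3$ for $\ell\in H$.
\item We have $\dim X\le3$.
\end{enumerate}
If $x\in X$ is general, then $H^{\Sing}_x$ is finite and $H^{\Sing,x}_x$ is
empty. In case~(1), all curves of $H_x$ are immersed.
\end{thm}

We need some intersection numbers on ruled surfaces. Let $x$ be general, let
$B$ be a smooth complete curve and let $B\to\mathcal K_x$ be a non-constant
morphism. Consider the ruled surface $S:=B\times_HU$ with its evaluation
$\gamma:S\to X$. The marked points form a section $\sigma_\infty$ which is
contracted to $x$. Its normal bundle is the pull-back of $\O(-1)$ via $\tau_x$,
so $e:=-\sigma_\infty^2$ is positive. For any section $\sigma$, set
$a(\sigma):=(\gamma^*L.\sigma)/k$. We identify the normal bundle $N_\sigma$
with $T_{S/B}|_\sigma$.

\begin{lem}\label{lem:ruled}
Let $R$ be the class of a fiber of $S\to B$.
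\begin{enumerate}
\item Every section satisfies $\sigma\equiv\sigma_\infty+a(\sigma)R$. If
$\sigma\ne\sigma_\infty$, then $a(\sigma)>0$ and
$\sigma^2=a(\sigma)+\sigma.\sigma_\infty\ge a(\sigma)$.
\item Let $\sigma_0\ne\sigma_1$ be sections which induce the same morphism
$\nu:B\to X$. Then $a:=a(\sigma_0)=a(\sigma_1)$ and $c:=\sigma_0.\sigma_1$
satisfy
$$
\sigma_0^2=\sigma_1^2=c\ge a>0.
$$
Both maps $d\gamma:N_{\sigma_i}\to\nu^*T_X$ vanish along the divisor
$\sigma_0\cap\sigma_1$, which has degree $c$ on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $\sigma-\sigma_\infty$ is a multiple of $R$, and intersecting with
$\gamma^*L$ gives the coefficient. If $\sigma\ne\sigma_\infty$, then
$a(\sigma)-e=\sigma.\sigma_\infty\ge0$. This gives (1).

In (2), the two sections are numerically equivalent and distinct. Their
self-intersection is thus $c\ge0$, so neither is $\sigma_\infty$, and (1)
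applies. Near a point of intersection, write $\sigma_i=\{t=t_i(b)\}$, and let
$h(b,t)$ be the pull-back of a local coordinate on $X$. Taylor expansion of the
identity $h(b,t_0(b))=h(b,t_1(b))$ shows that $\partial_th(b,t_i(b))$ is
divisible by $t_1(b)-t_0(b)$.
\end{proof}

The following implications are contained in the proofs of
\cite[thms.~2.4.(1) and 3.3]{Keb02a}.

\begin{lem}\label{lem:implications}
Let $x\in X$ be general. If $H^{\Sing,x}_x$ is not empty, then $H^{\Sing}_x$ is
infinite. If $H^{\Sing}_x$ is infinite, then the non-immersed curves of $H$
dominate $X$.
\end{lem}

\begin{proof}
A curve has only finitely many singular points. If $H^{\Sing,x}_x\ne\emptyset$,
there is thus a dominating irreducible family of singular curves of dimension
at least $n$. Its universal family has positive-dimensional general fibers over
$X$.

If $H^{\Sing}_x$ is infinite, then $\mathcal K_x$ contains a complete curve of
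singular members. If these were all immersed, the normalization of each would
identify two distinct points. After a finite base change we would obtain
sections as in lemma~\ref{lem:ruled}.(2). These sections meet, and the fiber
through a point of intersection is not immersed. So a non-immersed curve passes
through the general point $x$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:bounds}]
By lemma~\ref{lem:implications}, the emptiness of $H^{\Sing,x}_x$ follows from
the finiteness of $H^{\Sing}_x$. Case~(1) is immediate from
theorem~\ref{thm:main} and the same lemma.

In case (2) we have $p\le1$, and for $p=0$ the set $H_x$ is finite. Let $p=1$
and suppose that $H^{\Sing}_x$ is infinite. The singular curves then form a
family of dimension at least $n=\dim H$, so all curves of $H$ are singular.

Let $f$ be the normalization of a general curve. It is an immersion, and so
there are points $t_0\ne t_1$ with $f(t_0)=f(t_1)$. Write
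$E^+=\O(2)\oplus\O(1)\subset f^*T_X$. We claim that for every such pair,
\begin{equation}\label{eq:span}
E^+|_{t_0}=\C f'(t_0)\oplus\C f'(t_1).
\end{equation}
Indeed, the reduced variety of all these pairs is finite and \'etale over a
dense open subset of $H$. The pair therefore persists in every deformation of
$f$. As $f$ is unobstructed, differentiation gives
$$
s(t_0)-s(t_1)\in\C f'(t_0)+\C f'(t_1)\qquad\text{for all }s\in H^0(f^*T_X).
$$
A section of $E^+$ which vanishes at $t_1$ can take any value in $E^+|_{t_0}$.
Since this space has dimension two, \eqref{eq:span} follows.

Take a component of the curve $\mathcal K_x$ and pass to a finite cover $B$, so
that the ruled surface $q:S\to B$ has sections $\sigma_0$, $\sigma_1$ as in
lemma~\ref{lem:ruled}.(2). The sheaf $\mathcal G:=q_*\gamma^*\Omega^1_X$ is
locally free of rank $n-2$. Since $B$ is a smooth curve, $\mathcal G|_b$
injects into $H^0(q^{-1}(b),\gamma^*\Omega^1_X)$ for every $b$. All the curves
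are free, so a non-zero element of the latter space vanishes nowhere. Hence
$q^*\mathcal G$ is a subbundle of $\gamma^*\Omega^1_X$. Its annihilator
$\mathcal E^+\subset\gamma^*T_X$ is a subbundle of rank two, which restricts to
$E^+$ on a general fiber. It has degree three on fibers. Its degree on
$\sigma_\infty$ is non-positive, because $\gamma^*T_X$ is trivial there.
Lemma~\ref{lem:ruled}.(1) gives
$$
\deg\mathcal E^+|_{\sigma_0}\le3a.
$$
By \eqref{eq:span}, both maps $N_{\sigma_i}\to\nu^*T_X$ take values in
$\mathcal E^+|_{\sigma_0}$, and their exterior product
$$
N_{\sigma_0}\otimes N_{\sigma_1}\to\det\mathcal E^+|_{\sigma_0}
$$
is not zero. By lemma~\ref{lem:ruled}.(2), the source has degree $2c$ and the
map has at least $2c$ zeros. We obtain $4a\le4c\le3a$, which is absurd.

In case (3), only the case $n=3$, $p=2$ is not covered by (2). Here
$T^+_u=T_X|_x$ for general $u$. By lemma~\ref{lem:nocone}, the non-immersed
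curves do not dominate $X$, and lemma~\ref{lem:implications} applies.
\end{proof}

\subsection{Curves through two points}\label{sec:unique}

For general $x$, let $V_x:=\mathcal K_x\times_HU$ be the universal family over
$\mathcal K_x$, and let $\iota_x:V_x\to X$ be the evaluation. The next theorem
needs no hypothesis beyond~\ref{setup}.

\begin{thm}\label{thm:unique}
Let $x\in X$ be general, and let $y$ be a general point of any irreducible
component of $\locus(H_x)$. Then $\iota_x^{-1}(y)$ is a single point. In
particular, $\iota_x$ is birational onto its image, and exactly one curve of
$H$ contains both $x$ and $y$.
\end{thm}

\begin{proof}
By bend-and-break, $\iota_x$ is generically finite on each component of $V_x$,
and all components have dimension $p+1$. If the theorem fails, there is thus an
irreducible component $\Gamma\subset V_x\times_XV_x$, not contained in the
diagonal, which dominates a component of $V_x$ under each projection. Choose a
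general point
$$
\bigl((u,m),(u',m')\bigr)\in\Gamma,\qquad u,u'\in\mathcal K_x,\quad m,m'\in U.
$$
Since $x$ is general, each of the four points lies in any prescribed dense open
subset of $U$. In particular, $\ell_u$ is standard, and it is smooth at $x$ and
at $\iota(m)=\iota(m')$.

By theorem~\ref{thm:known}.(1), the curves which are singular at $x$ have only
finitely many branches at $x$, each with a non-zero tangent vector. We may
assume that
\begin{equation}\label{eq:avoid}
\text{none of these tangent vectors lies in }T^+_u.
\end{equation}
If there are no such curves, this is vacuous. Otherwise it follows from
lemmas~\ref{lem:implications} and~\ref{lem:nocone}.

We have $m\ne m'$. For if $m=m'$, then $\ell_u=\ell_{u'}$, and $u=u'$ because
this curve is smooth at $x$. Theorem~\ref{thm:known}.(3) now shows that
$\tau(m)\ne\tau(m')$. Thus $\ell_u$ and $\ell_{u'}$ are different curves, with
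different tangent directions at $\iota(m)$.

There is an irreducible curve in $\Gamma$ through the chosen point which the
first projection maps onto the fiber of $V_x$ over $u$. Let $B$ be its
normalization and $g:B\to\P_1$ the resulting surjection. The second projection
gives a morphism $B\to\mathcal K_x$ and a section $\sigma$ of $S=B\times_HU$
such that $\gamma|_\sigma=f_u\circ g$. The morphism $B\to\mathcal K_x$ is not
constant, since $\ell_u\ne\ell_{u'}$. So lemma~\ref{lem:ruled} applies, with
$a(\sigma)=\deg g$.

Because the tangent directions differ, the map
$$
N_\sigma\longrightarrow g^*N_{f_u}\cong
g^*\O(1)^{\oplus p}\oplus\O_B^{\oplus n-1-p}
$$
induced by $d\gamma$ is not zero. By lemma~\ref{lem:ruled}.(1), its source has
degree $\deg g+\sigma.\sigma_\infty>0$. This has two consequences: the map
takes values in $g^*\O(1)^{\oplus p}$, and $\sigma$ is disjoint from
$\sigma_\infty$.

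Choose $b\in B$ with $g(b)=o$. The points $\sigma(b)$ and $\sigma_\infty(b)$
are distinct, and both map to $x$. The curve over $b$ is therefore singular at
$x$. By the first consequence, the tangent vector of its branch at $\sigma(b)$
lies in $T^+_u$. This contradicts~\eqref{eq:avoid}.
\end{proof}

The degree of $\locus(H_x)$ can now be read off from the tangent directions at
$x$.

\begin{cor}
Let $x$ be general, let $K\subset\mathcal K_x$ be a component, and let
$D\subset X$ be the variety swept out by its curves. Then
$L^{p+1}.D=k^{p+1}\deg\tau_x(K)$.
\end{cor}

\begin{proof}
On the $\P_1$-bundle over $K$, let $\sigma_\infty$ be the marked section and
let $A$ be the pull-back of $\tau_x^*\O(1)$. Then
$\iota_x^*L\equiv k(\sigma_\infty+A)$, and $\sigma_\infty+A$ is trivial on
$\sigma_\infty$. So $(\iota_x^*L)^{p+1}=k^{p+1}\,\sigma_\infty.A^p$. Both
$\iota_x$ and $\tau_x$ are birational onto their images.
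\end{proof}

\subsection{Examples}\label{sec:examples}

The first example shows that the finite set in theorem~\ref{thm:bounds} can be
non-empty.

\begin{example}
Let $X\to\P_2$ be a double cover branched along a smooth quartic. The preimages
of general tangent lines of the quartic are nodal rational curves of
anticanonical degree two. They form a dense subset of a one-dimensional
component $H$. For general $x$, the set $H_x=H^{\Sing}_x$ is finite and not
empty.
\end{example}

In \cite{Keb02a}, the variety $X$ may be singular and $H$ may be any
irreducible family. The next two examples show that theorems~\ref{thm:bounds}
and~\ref{thm:unique} extend to neither situation. In particular, the conjecture
of \cite[sect.~3.3]{Keb02a} does not hold in the generality in which it was
stated. The quotients in the first of them are of the type which occurs in the
classification of \cite{CMS02}.

\begin{example}
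Let $n\ge3$, let $q>n$ be a prime and let $\zeta$ be a primitive $q$-th root of
unity. Let $G$ be generated by
$g=\operatorname{diag}(1,\zeta,\dots,\zeta^n)$, and set $X:=\P_n/G$. The
quotient map is \'etale away from the coordinate points. Only the coordinate
lines are invariant, and every other line maps birationally onto its image.
Deformations of the image of a general line lift to $\P_n$, so these images
form a component $H\subset\RatCurves^n(X)$. The family $H_y$ is proper unless
$y$ lies on the image of a coordinate line, and these images have codimension
$n-1\ge2$.

Let $a,b\in\P_n$ be general, with images $x,y\in X$. The line which joins $a$
to a coordinate point has non-immersed image, because $G$-invariant functions
at that point have no linear terms. The line through $a$ and $ga$ has an image
which is singular at $x$. The lines through $a$ and $g^ib$, for $0\le i<q$,
give $q$ distinct curves through $x$ and $y$.
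\end{example}

\begin{example}
Let $n\ge2$, and let $\psi:\P_n\to X:=\P_n$ be given by $n+1$ general quintics.
If $\psi$ is not birational on a line, then it maps this line onto a line,
since $5$ is prime. The restricted quintics then span a space of dimension two.
For a fixed line, this is a condition of codimension $4(n-1)$ on $\psi$, while
lines depend on $2(n-1)$ parameters. Every line therefore maps birationally,
and the images form a proper irreducible family $H$ of rational quintics.

Let $x,y\in X$ be general. A line through two preimages of $x$ gives a curve
which is singular at $x$. The lines which join one preimage of $x$ to two
different preimages of $y$ give two distinct curves through $x$ and $y$.
\end{example}

\end{document}
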